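\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\title{Let the Converse Split the Rates: A Short Proof of the Constant-Gap Theorem for the Gaussian Interference Channel with a Shared Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Razaghi, Hong, Zhou, Yu, and Caire determined the capacity region of the Gaussian interference channel with a shared out-of-band relay to within $1.95$ bits, for weak interference and relay rates below a threshold. We give a short, self-contained proof of their theorem, with a gap of $1.73$ bits. Given any good code, we take the information that each source leaks to the unintended destination as its Han--Kobayashi common rate. The converse then has the same form as the decoding constraints and can be compared with them line by line, without Fourier--Motzkin elimination. A scalar quantizer and a hash at the relay reduce the network to an ordinary interference channel, so no relay coding theorem is needed. Our threshold is the one used in the original proof. The original statement omits a factor $1/2$, and we show by example that this factor cannot be dropped.
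\end{abstract}

\section{Introduction}
A relay that is heard by two destinations can serve both with the same bit. A parity of two interfering messages, for instance, tells each destination something about the interference that it faces. Razaghi et al.\ \cite{rhzyc} showed that this effect survives Gaussian noise, and that a quantize-and-hash relay exploits it optimally up to a constant number of bits.

Their channel is the real-valued network
\begin{subequations}\label{eq:model}
\begin{align}
Y_1&=h_{11}X_1+h_{21}X_2+Z_1,\\
Y_2&=h_{12}X_1+h_{22}X_2+Z_2,\\
Y_r&=g_1X_1+g_2X_2+Z_r,
\end{align}
\end{subequations}
with independent white Gaussian noises. After rescaling, the noise variances and the power constraints all equal one. Source $i$ has an independent, uniformly distributed message of rate $R_i$ for destination $i$. The relay observes $Y_r$ and sends, causally, one message to both destinations over a noiseless link of rate $R_0$. Thus $k$ uses of the link carry one of $\lfloor 2^{kR_0}\rfloor$ values. A rate pair is achievable if it is a limit of rates of codes with vanishing average error probability. A strategy is \emph{within $\Delta$ bits of capacity} if it achieves $((R_1-\Delta)^+,(R_2-\Delta)^+)$ whenever $(R_1,R_2)$ is achievable. Throughout, logarithms are to base two, $\Cg(x)=\frac12\log(1+x)$, and $\{i,j\}=\{1,2\}$.

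Why should Han--Kobayashi coding be nearly optimal here? The proof in \cite{rhzyc} answers by comparing two polygons in the $(R_1,R_2)$ plane. It establishes a list-decoding theorem for the relay and applies it to the four decoding constraints at each destination. It then eliminates the split rates, and removes two surplus inequalities by switching between input distributions. The seven remaining inequalities are matched with seven outer bounds, which build on earlier converses for the interference channel.

This paper makes the comparison before anything is eliminated. For an arbitrary code of length $n$, put
\begin{equation}\label{eq:T}
T_i=\frac1n I(\bX_i;\,h_{ij}\bX_i+\bZ_j).
\end{equation}
This is the rate at which source $i$ leaks information to destination $j$. Two short calculations show that $(R_1,R_2,T_1,T_2)$ obeys the Han--Kobayashi decoding constraints up to a constant, with $T_i$ in the role of the common rate. The code that we are competing against therefore tells us how to split our own messages.

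The relay is handled separately. It quantizes each sample and hashes a group of quantized samples. We regard the hash as one more channel output, and need only two estimates of its entropy. Apart from basic properties of entropy, the whole proof uses only Fano's inequality, the Gaussian maximum-entropy bound, and the law of large numbers.

\subsection{Related Work}
Theorem~\ref{thm:main} below is \cite[Theorem~3]{rhzyc} with a smaller constant. The strategy is also theirs: generalized hash-and-forward (GHF) \cite{razaghi_yu}, which extends hash-and-forward \cite{kim}, combined with Han--Kobayashi coding \cite{han_kobayashi} and the power split of Etkin, Tse, and Wang \cite{etw}. We keep their quantization scale, which is the level of the private signals at the relay; see also \cite{wang_tse}. Constant-gap theorems are known for a weak relay \cite{zhou_yu} and for a relay that hears only one source \cite{bassi}. Both are proved in the $(R_1,R_2)$ plane, with outer bounds of twenty or more inequalities.

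The side information $h_{ij}\bX_i+\bZ_j$ is the genie of \cite{etw} and \cite{telatar_tse}, whose deterministic form goes back to \cite{elgamal_costa}. In those converses, several Fano inequalities are added so that the entropy of this signal cancels. Our change is to leave the inequalities unsummed and to pass the uncancelled term to the encoders. The closest antecedent that we know is the work of Bandemer and El Gamal \cite{bandemer}. They call \eqref{eq:T} the disturbance rate, determine its tradeoff with the message rate for a single sender, and observe that the optimal encoder is that of Han and Kobayashi.

The remaining ingredients are standard. The four decoding constraints are those of Chong et al.\ \cite{cmge}. Scalar quantization followed by a random map is used in \cite{adt}. The entropy formula for a dithered quantizer comes from \cite{ziv,zamir_feder}, and the collision argument for a hash comes from privacy amplification \cite{bbcm}. We prove each in the form needed.

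\subsection{Organization}
Section~\ref{sec:ghf} describes the relay, and Section~\ref{sec:region} states the decoding constraints. Section~\ref{sec:capacity} proves the constant-gap theorem, using the converse in Appendix~\ref{app:upper}. Section~\ref{sec:printed}, on which the proof does not depend, discusses the misprinted threshold. Section~\ref{sec:conc} concludes.

\section{Generalized Hash-and-Forward with a Scalar Quantizer}\label{sec:ghf}
Fix a group length $m$ and a scale $q>0$, and let $\delta=\sqrt{2\pi q}$ and $M=\lfloor 2^{mR_0}\rfloor$. Let the dither $\mathbf D$ be uniform on $[0,1)^m$. Independently, let $\phi$ assign an independent uniform label in $\{1,\dots,M\}$ to each point of $\mathbb Z^m$. On observing $\mathbf y\in\mathbb R^m$, the relay sends
\begin{equation}\label{eq:F}
F(\mathbf y)=\phi\bigl(\lfloor \mathbf y/\delta+\mathbf D\rfloor\bigr),
\end{equation}
where the floor acts on each coordinate. Conditioning on $F$ means conditioning on $(\mathbf D,\phi)$. As in all forms of GHF, the destinations use the hash in a joint decoder and do not try to recover the quantized vector.

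The hash of a narrow Gaussian vector is nearly predictable, while the hash of a wide one is nearly uniform.

\begin{theorem}[Entropy of the relay message]\label{thm:hash}
Let $\bU\sim\N(\boldsymbol\mu,s^2\mathbf I_m)$ be independent of $F$, with any mean $\boldsymbol\mu$, and let $\lambda=\frac12\log\frac{e(9+\pi)}{6}$.
\begin{enumerate}
\item[(a)] If $s^2\le 3q/2$, then $H(F(\bU)\mid F)\le m\lambda$.
\item[(b)] If $s^2\ge 2^{2R_0}q/2$, then $H(F(\bU)\mid F)\ge mR_0-\log 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Hashing does not increase entropy, so it suffices to bound the entropy of each quantized coordinate by $\lambda$. Let $A=U_k/\delta$ and $D=D_k$. The density of $A-D$ is $p(z)=\Pr(z\le A<z+1)$. Given $D=d$, the integer $\lfloor A+d\rfloor$ equals $l$ with probability $p(l-d)$. Hence
\begin{align*}
H(\lfloor A+D\rfloor\mid D)&=-\int_0^1\sum_{l\in\mathbb Z}p(l-d)\log p(l-d)\,\mathrm{d}d=h(A-D)\\
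&\le\frac12\log\left[2\pi e\left(\frac{s^2}{\delta^2}+\frac1{12}\right)\right]
\le\frac12\log\left[2\pi e\left(\frac{3}{4\pi}+\frac1{12}\right)\right]=\lambda .
\end{align*}

(b) Let $\bU'$ be an independent copy of $\bU$. Two numbers that differ by $x$ fall in the same dithered cell with probability $(1-|x|/\delta)^+$, a function whose integral is $\delta$. The density of $U_k-U'_k$ is at most $1/(2\sqrt\pi s)$. So $U_k$ and $U'_k$ share a cell with probability at most $\delta/(2\sqrt\pi s)\le 2^{-R_0}$, independently over $k$. Distinct quantized vectors share a label with probability $1/M\le 2\cdot2^{-mR_0}$. Thus $\Pr(F(\bU')=F(\bU))\le 3\cdot 2^{-mR_0}$, and Jensen's inequality gives
\[
H(F(\bU)\mid F)=\Ex\bigl[-\log\Pr(F(\bU')=F(\bU)\mid F,\bU)\bigr]\ge mR_0-\log 3.\qedhere
\]
\end{proof}

\section{An Achievable Rate Region}\label{sec:region}
Once the relay map is chosen, we need only a coding theorem for the ordinary interference channel. We state it with the common rates $T_1,T_2$ left in.

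\begin{theorem}\label{thm:hk}
Consider a memoryless interference channel $p(y_1,y_2|x_1,x_2)$ and an input law $p(w_1,x_1)p(w_2,x_2)$ for which the mutual informations below are finite. Let $R_1,R_2,T_1,T_2\ge0$. Suppose that, for each $i$ with $R_i>0$ and for both choices $(G,t)=(\emptyset,0)$ and $(G,t)=(W_i,T_i)$,
\begin{subequations}\label{eq:inner}
\begin{align}
R_i-t&<I(X_i;Y_i\mid W_j,G),\label{eq:inner1}\\
R_i-t+T_j&<I(X_i,W_j;Y_i\mid G).\label{eq:inner2}
\end{align}
\end{subequations}
Then Han--Kobayashi random coding with this input law has vanishing error probability at rates $(R_1,R_2)$.
\end{theorem}

\begin{proof}
This is the usual union bound for superposition coding; see Appendix~\ref{app:hk}.
\end{proof}

\begin{remark}
The theorem does not require $T_i\le R_i$. This lets us lower $R_i$ by a constant without adjusting $T_i$, and so avoids boundary cases.
\end{remark}

\section{Approximate Capacity Region in the Weak Interference Regime}\label{sec:capacity}
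As in \cite{rhzyc}, let $\SNR=h_{11}^2=h_{22}^2$, $\INR_i=h_{ji}^2>0$, $\SNR_{ri}=g_i^2$, and
\[
\theta=\frac{\min\bigl\{(g_1h_{21}-g_2h_{11})^2,\ (g_2h_{12}-g_1h_{22})^2\bigr\}}{\SNR^2}.
\]
Define
\begin{equation}\label{eq:Theta}
q=\max\left\{1,\frac{\SNR_{r1}}{\INR_2},\frac{\SNR_{r2}}{\INR_1}\right\},\qquad
\Theta=\frac{\theta\,\SNR^2}{q\,\max\{\SNR,\ \INR_1\INR_2\}}.
\end{equation}
The Etkin--Tse--Wang split is $X_i=W_i+V_i$, with independent centered Gaussian parts of variances $1-v_i$ and $v_i$, where
\[
v_i=\min\{1,\ 1/h_{ij}^2\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\INR_i<\SNR$ and $\SNR_{ri}<\SNR$ for $i=1,2$, and that $0<R_0\le\frac12\log\Theta$. Then GHF relaying, together with Han--Kobayashi coding and the Etkin--Tse--Wang split, is within $1.73$ bits of capacity.
\end{theorem}

\begin{remark}\label{rem:half}
Expanding the two maxima in \eqref{eq:Theta} shows that $\log\Theta$ is the smallest of the six bounds on $R_0$ listed in \cite[Theorem~3]{rhzyc}. The arXiv version prints these bounds without the factor $\frac12$. Its proof uses the factor, in the last step of the lower bound on $\Delta e_1$, and so does its asymptotic form of the conditions in Section~IV-A. Section~\ref{sec:printed} shows that the statement fails without the factor.
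\end{remark}

\begin{proof}
Let $(R_1,R_2)$ be achievable. By Theorem~\ref{thm:outer} in Appendix~\ref{app:upper}, there are $T_1,T_2\ge0$ such that, for each $i$ and for both choices $(u,t)=(1,0)$ and $(u,t)=(v_i,T_i)$,
\begin{subequations}\label{eq:outer}
\begin{align}
R_i-t&\le\Cg\bigl((h_{ii}^2+g_i^2)u\bigr),\label{eq:outer1}\\
R_i-t+T_j&\le\Cg\bigl(h_{ii}^2u+h_{ji}^2\bigr)+R_0.\label{eq:outer2}
\end{align}
\end{subequations}
The left sides are those of \eqref{eq:inner}, so we keep the same $T_1,T_2$ and compare the right sides. By symmetry take $i=1$. Let $G$ be $\emptyset$ or $W_1$, so that $u=\var(X_1\mid G)$ is $1$ or $v_1$, respectively.

\emph{The direct observation.} Since $h_{21}^2v_2\le1$ and $g_1^2\le h_{11}^2$,
\begin{subequations}\label{eq:direct}
\begin{align}
I(X_1;Y_1\mid W_2,G)&=\Cg\left(\frac{h_{11}^2u}{1+h_{21}^2v_2}\right)\ge\Cg\bigl(h_{11}^2u/2\bigr)\ge\Cg\bigl((h_{11}^2+g_1^2)u\bigr)-1,\\
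I(X_1,W_2;Y_1\mid G)&=\Cg\bigl(h_{11}^2u+h_{21}^2\bigr)-\Cg\bigl(h_{21}^2v_2\bigr)\ge\Cg\bigl(h_{11}^2u+h_{21}^2\bigr)-\tfrac12 .
\end{align}
\end{subequations}
It remains to recover the term $R_0$ in \eqref{eq:outer2}.

\emph{The relay message.} Given everything that destination 1 decodes, $Y_r$ is narrow:
\begin{equation}\label{eq:narrow}
\var(Y_r\mid Y_1,X_1,W_2)=1+\frac{g_2^2v_2}{1+h_{21}^2v_2}\le1+\frac{g_2^2}{2h_{21}^2}\le\frac{3q}2 .
\end{equation}
Given only $Y_1$ and $W_1$, it is wide. Revealing $Z_1$ and $Z_r$ can only reduce the variance, so
\begin{align}
\var(Y_r\mid Y_1,W_1)&\ge\var(g_1V_1+g_2X_2\mid h_{11}V_1+h_{21}X_2)
=\frac{(g_1h_{21}-g_2h_{11})^2\,v_1}{h_{11}^2v_1+h_{21}^2}\nonumber\\
&\ge\frac{\theta\,\SNR^2}{\SNR+\INR_1\max\{1,\INR_2\}}\ge\frac{q\Theta}{2}\ge\frac{2^{2R_0}q}{2},\label{eq:wide}
\end{align}
where the next-to-last step uses $\INR_1<\SNR$.

Group the channel uses $m$ at a time, and write groups of i.i.d.\ symbols in boldface. For each group draw a fresh map $F$ as in \eqref{eq:F}, with the $q$ of \eqref{eq:Theta}, and let $B=F(\bY_r)$. This defines a memoryless interference channel with inputs $\bX_i$ and outputs $\tilde\bY_i=(\bY_i,F,B)$. Under the conditioning in \eqref{eq:narrow} or \eqref{eq:wide}, $\bY_r$ is a white Gaussian vector independent of $F$. Theorem~\ref{thm:hash} therefore gives
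\begin{align}
I(\bX_1,\bW_2;B\mid\bY_1,\bG,F)&\ge H(B\mid\bY_1,\bW_1,F)-H(B\mid\bY_1,\bX_1,\bW_2,F)\nonumber\\
&\ge m(R_0-\lambda)-\log3.\label{eq:gain}
\end{align}

\emph{The gap.} Combining \eqref{eq:direct} and \eqref{eq:gain} by the chain rule,
\begin{align*}
\tfrac1m I(\bX_1;\tilde\bY_1\mid\bW_2,\bG)&\ge\Cg\bigl((h_{11}^2+g_1^2)u\bigr)-1,\\
\tfrac1m I(\bX_1,\bW_2;\tilde\bY_1\mid\bG)&\ge\Cg\bigl(h_{11}^2u+h_{21}^2\bigr)+R_0-\Bigl(\tfrac12+\lambda+\tfrac{\log3}{m}\Bigr).
\end{align*}
Now $\frac12+\lambda=\frac12\log\frac{e(9+\pi)}3=1.7298\ldots$, so both losses are below $1.73$ for large $m$. Put $R_i'=(R_i-1.73)^+$. By \eqref{eq:outer}, the rates $mR_1',mR_2',mT_1,mT_2$ satisfy \eqref{eq:inner} on the grouped channel, for each $i$ with $R_i'>0$. Theorem~\ref{thm:hk} gives a random code over $n$ groups whose error probability tends to zero.

Finally, fix $\epsilon>0$ and replace by zero any codeword of energy above $(1+\epsilon)nm$. By the law of large numbers, this affects the transmitted codewords with vanishing probability. Fix codebooks and maps $F$ that do at least as well as the average, and append $\lceil\epsilon nm\rceil$ silent channel uses. The silence restores the power constraint. It also gives the relay, which runs one group behind, time to send its last hash. Letting $\epsilon\to0$ shows that $(R_1',R_2')$ is achieved on the original network.
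\end{proof}

\section{Comparison with the Printed Threshold}\label{sec:printed}
We show that if $R_0=\log\Theta$ is allowed, then the GHF region of \cite[Theorem~2]{rhzyc} with the Etkin--Tse--Wang split can be arbitrarily far from capacity, whatever quantizer is used.

Let $L$ be a large multiple of $4$. Before rescaling, take powers $L^{10}$, noise variance $N=10^{-4}$, and
\[
Y_1=X_1+L^{-3}X_2+Z_1,\qquad Y_2=L^{-2}X_1+X_2+Z_2,\qquad Y_r=\tfrac12(L^{-1}X_1+X_2)+Z_r .
\]
The hypotheses of Theorem~\ref{thm:main} on the gains hold, with $\theta=(L-1)^2/(4L^4)$, $q=L^6/4$, and $\Theta=(L-1)^2$. Set $R_0=\log\Theta=2\log(L-1)$.

\subsection{A Lower Bound on the Sum Capacity}
Send $X_1=\sum_{k=0}^4a_kL^k$ and $X_2=\sum_{k=0}^4b_kL^k$. Here $b_1=0$, and the other nine digits are independent and uniform on $\{0,\dots,L/4-1\}$. By Chebyshev's inequality, $|Z_1|$, $|Z_2|$, and $|2Z_r|$ are all below $1/4$ with probability at least $0.99$. The noiseless parts of $Y_1$, $Y_2$, and $2Y_r$ have fractional parts below $1/4$, and no carries occur. On this event, rounding therefore reveals the base-$L$ digits
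\begin{align*}
Y_1:&\quad(a_4,\ a_3,\ a_2,\ a_1+b_4,\ a_0+b_3),\\
Y_2:&\quad(b_4,\ b_3,\ b_2+a_4,\ a_3,\ b_0+a_2),\\
2Y_r:&\quad(b_4,\ b_3+a_4,\ b_2+a_3,\ a_2,\ b_0+a_1).
\end{align*}
The relay sends $(b_4+a_2,\ b_3+a_4)$, which fits on the link. Destination 1 solves for $b_3,b_4$ and recovers its five digits. Destination 2 solves for $a_2,a_4$ and recovers its four. By Fano's inequality, the two induced point-to-point channels have total mutual information at least $0.99\cdot9\log(L/4)-2$. With outer codes, the sum capacity is thus at least $8.91\log L-O(1)$.

\subsection{An Upper Bound for GHF}
For a quantizer $p(\hat y_r|y_r)$, the region of \cite[Theorem~2]{rhzyc} includes the constraint
\begin{equation}\label{eq:theirs}
R_1+R_2\le e_1+e_2+\Delta e_1+\Delta e_2-\Delta_1-\Delta_2,
\end{equation}
where $e_i=I(X_i,W_j;Y_i\mid W_i)$, $\Delta e_i=\min\{R_0,I(\hat Y_r;Y_r\mid Y_i,W_i)\}$, and $\Delta_i=I(\hat Y_r;Y_r\mid Y_i,X_i,W_j)$. In this example $e_1+e_2=5\log L+O(1)$, $\Delta e_1\le2\log L$, and $\Delta_2\ge0$. Since $\hat Y_r$ is generated from $Y_r$ alone,
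\begin{align*}
\Delta e_2-\Delta_1&\le I(\hat Y_r;Y_r\mid W_2)-\Delta_1=I(\hat Y_r;Y_1,X_1\mid W_2)\\
&\le I(Y_r;Y_1,X_1\mid W_2)=\frac12\log\frac{1+\SNR_{r1}+q}{1+q/2}=\log L+O(1).
\end{align*}
So \eqref{eq:theirs} limits the sum rate to $8\log L+O(1)$, uniformly over quantizers. The gap to capacity grows without bound.

\section{Concluding Remarks}\label{sec:conc}
The constant-gap theorem follows from matching \eqref{eq:outer} with \eqref{eq:inner}, using the leakage of a competing code as the common rate. Half a bit is lost to the undecoded private interference, and $\lambda<1.23$ bits are lost in the relay. Weak interference, the equality of the direct gains, and the threshold on $R_0$ enter only through \eqref{eq:wide}.

Without the relay, that is, with $g_1=g_2=R_0=0$, both losses in \eqref{eq:direct} are at most $\frac12$. The same comparison then gives the half-bit theorem of \cite{etw} for the real interference channel, with no division into regimes. For relay rates above the threshold, Section~\ref{sec:printed} shows that the strategy must change in general. We do not determine the capacity region in that range.

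\appendices
\section{Proof of Theorem~\ref{thm:hk}}\label{app:hk}
\emph{Codebook Generation:} Source $i$ draws $L_i=\lceil2^{nT_i}\rceil$ independent cloud centers $W_i^n(l)$, $0\le l<L_i$, each i.i.d.\ from $p(w_i)$. Its messages are the integers $0\le a<\lceil2^{nR_i}\rceil$, and message $a$ belongs to cloud $a\bmod L_i$. The codewords $X_i^n(a)$ are drawn independently around their centers according to $\prod p(x_i|w_i)$. Each message has at most $2^{nR_i}$ competitors. At most $(\lceil2^{nR_i}\rceil-1)/L_i\le2^{n(R_i-T_i)}$ of them lie in its own cloud, and this bound also holds when $T_i>R_i$.

\emph{Decoding:} Consider destination 1. If $R_1=0$, there is nothing to decode. Otherwise, a candidate is a pair $(a,l)$ consisting of a message of source 1 and a cloud of source 2. It determines sequences $(W_1^n,X_1^n,W_2^n)$. Write each of the four mutual informations in \eqref{eq:inner} as $I=I(U;Y_1\mid U')$. The candidate \emph{passes} if, for all four,
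\begin{equation}\label{eq:test}
\prod_{k=1}^n\frac{p(Y_{1k}\mid U_k,U'_k)}{p(Y_{1k}\mid U'_k)}>2^{n(I-\epsilon)},
\end{equation}
where the ratios are Radon--Nikodym derivatives. The decoder outputs $a$ if it is the only message that occurs in a passing candidate.

\emph{Analysis of Probability of Error:} By the law of large numbers, the true candidate passes with probability tending to one. Candidates with a wrong message are of four types:
\[
\begin{array}{llccc}
\text{cloud of source 1}&\text{cloud of source 2}&\text{number at most}&U&U'\\\hline
\text{wrong}&\text{right}&2^{nR_1}&X_1&W_2\\
\text{right}&\text{right}&2^{n(R_1-T_1)}&X_1&(W_1,W_2)\\
\text{wrong}&\text{wrong}&2^{n(R_1+T_2)}&(X_1,W_2)&\emptyset\\
\text{right}&\text{wrong}&2^{n(R_1-T_1+T_2)}&(X_1,W_2)&W_1
\end{array}
\]
In each row, the candidate shares $U'^n$ with the true one. Given $U'^n$, its $U^n$ has law $\prod p(u|u')$ and is independent of $Y_1^n$. The corresponding product in \eqref{eq:test} therefore has mean at most one. By Markov's inequality, the candidate passes with probability at most $2^{-n(I-\epsilon)}$. For small $\epsilon$, the union bound tends to zero by \eqref{eq:inner}. Destination 2 is symmetric.\hfill$\square$

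\section{Upper Bounds}\label{app:upper}
\begin{theorem}\label{thm:outer}
For any gains and any $R_0$, if $(R_1,R_2)$ is achievable on the network \eqref{eq:model}, then there are $T_1,T_2\ge0$ for which \eqref{eq:outer} holds.
\end{theorem}

\begin{proof}
Take a code of length $n$ from a sequence with vanishing error probability. In this appendix, boldface denotes vectors of length $n$. Let $B$ be everything that the relay sends, so that $B$ is a function of $\bY_r$ and $H(B)\le nR_0$. Put
\[
\bS_i=h_{ij}\bX_i+\bZ_j,\qquad nT_i=I(\bX_i;\bS_i)=h(\bS_i)-h(\bZ_j).
\]
Then $\bY_1=h_{11}\bX_1+\bS_2$.

Take $i=1$, and let $(G,u,t)$ be either $(\emptyset,1,0)$ or $(\bS_1,v_1,T_1)$. In both cases $I(\bX_1;G)=nt$, and $(\bX_1,G)$ is independent of $(\bX_2,\bZ_1,\bZ_r)$. Also, subtracting a suitable function of $G$ from $\bX_1$ leaves a residual $\tilde\bX$ with $\Ex\|\tilde\bX\|^2\le nu$. Indeed, if $u=1$ we subtract nothing, and otherwise we subtract $\bS_1/h_{12}$, which leaves $-\bZ_2/h_{12}$. Fano's inequality gives
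\begin{equation}\label{eq:fano}
nR_1-o(n)\le I(\bX_1;\bY_1,B)\le nt+I(\bX_1;\bY_1,B\mid G).
\end{equation}
We bound the last term in two ways.

\begin{enumerate}
\item Reveal $\bY_r$ and $\bX_2$. A rotation turns the pair $(h_{11}\bX_1+\bZ_1,\ g_1\bX_1+\bZ_r)$ into $c\bX_1+\bZ$ and an independent noise, where $c^2=h_{11}^2+g_1^2$ and $\bZ$ is standard Gaussian. By the maximum-entropy bound,
\[
I(\bX_1;\bY_1,B\mid G)\le I(\bX_1;c\bX_1+\bZ\mid G)\le h(c\tilde\bX+\bZ)-h(\bZ)\le n\,\Cg(c^2u).
\]

\item Bound the contribution of $B$ by its entropy. Since $h(\bY_1\mid\bX_1,G)=h(\bS_2)=h(\bZ_1)+nT_2$,
\begin{align*}
I(\bX_1;\bY_1,B\mid G)&\le nR_0+h(\bY_1\mid G)-h(\bZ_1)-nT_2\\
&\le nR_0+h(h_{11}\tilde\bX+h_{21}\bX_2+\bZ_1)-h(\bZ_1)-nT_2\\
&\le n\bigl[R_0+\Cg(h_{11}^2u+h_{21}^2)-T_2\bigr].
\end{align*}
The last step is the maximum-entropy bound for a sum of three independent vectors.
\end{enumerate}

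With \eqref{eq:fano}, these give \eqref{eq:outer1} and \eqref{eq:outer2} up to $o(1)$, and the case $i=2$ is symmetric. The numbers $T_i$ depend on $n$ but lie in $[0,\Cg(h_{ij}^2)]$, so we may pass to a convergent subsequence. The same compactness extends the result to limits of rates of such codes.
\end{proof}

\begin{thebibliography}{16}
\bibitem{rhzyc} P.~Razaghi, S.~N. Hong, L.~Zhou, W.~Yu, and G.~Caire, ``Two birds and one stone: Gaussian interference channel with a shared out-of-band relay of limited rate,'' arXiv:1104.0430. Theorem and section numbers refer to the arXiv version revised in September 2012.
\bibitem{razaghi_yu} P.~Razaghi and W.~Yu, ``Universal relaying for the interference channel,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2010.
\bibitem{kim} Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{han_kobayashi} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.
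\bibitem{etw} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{wang_tse} I.-H. Wang and D.~N.~C. Tse, ``Interference mitigation through limited receiver cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{zhou_yu} L.~Zhou and W.~Yu, ``Incremental relaying for the Gaussian interference channel with a degraded broadcasting relay,'' arXiv:1109.5420.
\bibitem{bassi} G.~Bassi, P.~Piantanida, and S.~Yang, ``Capacity bounds for a class of interference relay channels,'' arXiv:1403.3036.
\bibitem{telatar_tse} E.~Telatar and D.~Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.
\bibitem{elgamal_costa} A.~El~Gamal and M.~H.~M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
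\bibitem{bandemer} B.~Bandemer and A.~El~Gamal, ``Communication with disturbance constraints,'' arXiv:1103.0996.
\bibitem{cmge} H.-F. Chong, M.~Motani, H.~K. Garg, and H.~El~Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{adt} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{ziv} J.~Ziv, ``On universal quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.
\bibitem{zamir_feder} R.~Zamir and M.~Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, 1992.
\bibitem{bbcm} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.
\end{thebibliography}

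\end{document}
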